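\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pw}{\mathrm P}
\newcommand{\Ew}{\mathrm E}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rek}[theorem]{Remark}

\title{A Sharp Liouville Theorem\\ for Stationary Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a positive concave function. We prove that if a stationary random graph carries a non constant harmonic function of growth $O(M)$, pointwise or only in mean square along the random walk, then its ball of radius $R$ has at least $\exp(c\int_0^R \mathrm dr/M(r))$ vertices for every large $R$. No moment of the degree or of the volume is needed. For every $M$ we construct a reversible random graph of bounded degree showing that, for mean square growth, the bound is optimal up to the value of $c$.
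\end{abstract}

\section{Introduction}

A random rooted graph $(G,\rho)$ is stationary if moving the root by one step of simple random walk does not change its law. Benjamini and Curien \cite[Theorem 1.1]{BC} proved that such a graph almost surely has no non constant bounded harmonic function when $\mathbf E[\log\#B_G(\rho,R)]=o(R)$. We determine, for every concave rate $M$, how much volume is needed to carry a harmonic function that grows at rate $M$.

Call \emph{gauge} a continuous, non decreasing and concave function $M:[0,\infty)\to(0,\infty)$, and set
\[ \Phi_M(R)=\int_0^R\frac{\mathrm dr}{M(r)}. \]
The growth of a function is measured in mean square along the walk (Definition \ref{def:growth}). Any $f$ with $|f(x)|=O(M(\dd(\rho,x)))$ has mean square growth $O(M)$, and likewise with $o$ in place of $O$, so the following theorem also applies to pointwise growth.

\begin{theorem}\label{main}
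Let $(G,\rho)$ be a stationary random graph, let $M$ be a gauge, and put
\[ \gamma=\liminf_{R\to\infty}\frac{\log\#B_G(\rho,R)}{\Phi_M(R)}. \]
Almost surely the following two implications hold.
\begin{itemize}
\item[(i)] If $\gamma=0$, every harmonic function of mean square growth $O(M)$ is constant.
\item[(ii)] If $\gamma<\infty$, every harmonic function of mean square growth $o(M)$ is constant.
\end{itemize}
\end{theorem}

The hypothesis concerns a single realization of the graph along a sequence of radii, which may be sparse and random. The theorem of \cite{BC} follows from the case $M=1$ of (i) and Fatou's lemma. Our second result says that $\Phi_M$ is the correct threshold for every gauge.

\begin{theorem}\label{sharp}
For every gauge $M$ there are a constant $C$ and a stationary and reversible random graph $(G,\rho)$, with degrees at most $7$, such that almost surely
\[ \log\#B_G(\rho,R)\leq C\,\Phi_M(R)\qquad\mbox{for all }R\geq1, \]
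and $G$ carries a non constant harmonic function of mean square growth $O(M)$.
\end{theorem}

Together the two theorems give an exact criterion.

\begin{corollary}\label{criterion}
For a gauge $M$ and a function $w:\mathbb N\to(0,\infty)$ the following conditions are equivalent:
\begin{itemize}
\item $\liminf_{R\to\infty}w(R)/\Phi_M(R)=0$,
\item on every stationary random graph with $\log\#B_G(\rho,R)=O(w(R))$ almost surely, all harmonic functions of mean square growth $O(M)$ are almost surely constant.
\end{itemize}
\end{corollary}

For instance, when $0<\alpha\leq1$ and $a>0$, the volume growths
\[ \exp\big((\log R)^{1+a}\big),\qquad \exp(R^\alpha),\qquad \exp\big(R/(\log R)^a\big) \]
correspond to the critical rates $r/(\log r)^a$, $r^{1-\alpha}$ and $(\log r)^a$ respectively. We stress that optimality is proved for mean square growth (and for all higher moments, see Remark \ref{moments}). We do not know whether it holds for pointwise growth.
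\medskip

After the definitions, Section 2 compares these results with earlier work. Theorem \ref{main} is proved in Section 3 and Theorem \ref{sharp} in Section 4. Section 5 gives some applications and two questions.

\subsection{Definitions}

As in \cite{BC}, graphs are simple, connected and locally finite. We write $\dd$ for the graph distance, $B_G(x,R)$ for the subgraph spanned by the vertices within distance $R$ of $x$, and $\#B_G(x,R)$ for its number of vertices. The Laplacian is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and $f$ is \emph{harmonic} if $\Delta f=0$. Harmonic functions on a finite graph are constant, so only infinite graphs matter in Theorem \ref{main}.

The simple random walk $(X_n)_{n\geq0}$ on a given graph started at $x$ has law $\Pw_x$ and expectation $\Ew_x$. For a random rooted graph, $\mathbf E$ is the expectation over the graph, while $\mathbb P$ and $\mathbb E$ refer to the graph together with the walk started at $\rho$. The graph is \emph{stationary} if $(G,X_0)$ and $(G,X_1)$ have the same law up to rooted isomorphism, and \emph{reversible} if $(G,X_0,X_1)$ and $(G,X_1,X_0)$ do. The \emph{displacement} of the walk is
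\[ L_n(x)=\Ew_x\big[\dd(x,X_n)^2\big]^{1/2}. \]

\begin{definition}\label{def:growth}
A function $f$ on the vertices of $(G,\rho)$ has \emph{mean square growth} $O(M)$ if
\[ \Ew_\rho\big[f(X_n)^2\big]^{1/2}=O\big(M(L_n(\rho))\big)\qquad\mbox{as }n\to\infty. \]
Mean square growth $o(M)$ is defined in the same way. The implicit constants and rates may depend on $(G,\rho)$ and $f$.
\end{definition}

A gauge is subadditive and satisfies $M(tr)\leq tM(r)$ for $t\geq1$. Hence $\Phi_M(R)\to\infty$. Also $M(r)\leq(1+r/L)M(L)$ for $L>0$, which gives
\[ \Ew_\rho\big[M(\dd(\rho,X_n))^2\big]^{1/2}\leq2M(L_n(\rho)). \]
So pointwise growth $O(M)$ implies mean square growth $O(M)$. The same is true for $o(M)$, because on an infinite graph the probability that $X_n$ lies in a given finite set tends to $0$.

\section{Connections with earlier work}

\paragraph{Bounded harmonic functions.} The entropy method goes back to Avez and to Kaimanovich and Vershik for groups, see \cite{KV}. For stationary graphs, Carrasco Piaggio and Lessa \cite{CL} complemented \cite{BC} by showing that zero entropy is equivalent to the Liouville property when $\liminf R^{-1}\mathbf E[\log\#B_G(\rho,R)]$ is finite, and that both hold when this lower limit is zero. These hypotheses force $\mathbf E[\log\deg(\rho)]<\infty$.

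\paragraph{Unbounded harmonic functions.} The method was made quantitative by Erschler and Karlsson \cite{EK} for groups and by Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY} for stationary environments. Under a regular annealed bound $\mathbf E[\log\#B_G(\rho,r)]\leq w(r)$, their inequality and the Varopoulos--Carne estimate exclude harmonic functions of growth $o(r/w(r))$. In this setting the exponent $1-\alpha$ was thus already accessible as a lower bound. For polynomial growth this argument loses a logarithm. Ganguly, Lee and Peres \cite[Theorem 1.3]{GLP} removed it, using metric embeddings: if $\mathbf E[\log\#B_G(\rho,r)]=O(\log r)$, then sublinear harmonic functions are constant. By Fatou's lemma their theorem follows from the case $M(r)=1+r$ of Theorem \ref{main}(ii).

Theorem \ref{main} removes the loss at every growth rate, and it removes the expectations. We use the inequality of \cite{BDKY} and a discrete form of Nash's bound on the displacement by the entropy increments \cite{Nash} (see \cite{Barlow} for graphs and \cite{EK} for groups). The new step is to combine them in an inequality that holds on every graph (Proposition \ref{budget}). Stationarity is then needed only through Birkhoff's theorem.

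\paragraph{Examples.} Groups with slowly growing harmonic functions are studied in \cite{BDKY2,AK}, with no matching constraint on the volume. We know of no earlier example attaining the threshold between polynomial and exponential growth. Our construction borrows from Laakso spaces \cite{Laakso} the idea of branching along a line at a hierarchy of positions. It borrows from permutational wreath products \cite{BE,AV} the idea of a walk that updates one coordinate among many.

\section{The Liouville property}

Until Section \ref{stationarity} the graph is deterministic. We write $H$ for entropy, $I$ for mutual information and $D(\nu\|\nu')$ for relative entropy. For $m\geq1$ let
\[ \delta_m(x)=I(X_1;X_m)\quad\mbox{under }\Pw_x. \]
For finitely supported probability measures $\nu,\nu'$ and any function $g$ we have, as in \cite{BDKY},
\begin{equation}\label{hellinger}
|\nu(g)-\nu'(g)|^2\leq2D(\nu\|\nu')\big(\nu(g^2)+\nu'(g^2)\big).
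\end{equation}
Indeed, factor $\nu-\nu'=(\sqrt\nu-\sqrt{\nu'})(\sqrt\nu+\sqrt{\nu'})$, apply the Cauchy--Schwarz inequality and use $\sum(\sqrt\nu-\sqrt{\nu'})^2\leq D(\nu\|\nu')$.

\subsection{Volume bounds information and displacement}

\begin{lemma}\label{nash}
On a finite graph with $V\geq2$ vertices, for every vertex $x$ and every $n\geq1$,
\[ \sum_{m=1}^n\frac{L_m(x)^2}{m^2}\leq14+576\log V. \]
\end{lemma}

\begin{proof}
Let $q_m(y)=\Pw_x(X_m=y)/\deg(y)$ and
\[ \eta_m=-\Ew_x[\log q_m(X_m)]=H(X_m)+\Ew_x[\log\deg(X_m)]\in[0,2\log V]. \]
Let $\nu$ be the law of $(X_m,X_{m+1})$ and $\nu'$ that of $(X_{m+2},X_{m+1})$. For $y\sim z$ we have $\nu(y,z)=q_m(y)$ and $\nu'(y,z)=q_{m+1}(z)$. Hence
\[ J_m:=D(\nu\|\nu')=\eta_{m+1}-\eta_m,\qquad\mbox{so that}\qquad\sum_{m\geq0}J_m\leq2\log V. \]
Put $\langle y\rangle=1+\dd(x,y)$ and $\ell_m=\Ew_x[\langle X_m\rangle^2]^{1/2}$. The function $g(y,z)=\langle y\rangle^2-\langle z\rangle^2$ satisfies $|g(y,z)|\leq3\langle z\rangle$ when $y\sim z$, so \eqref{hellinger} yields
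\[ \ell_{m+2}^2-\ell_m^2\leq6\sqrt{J_m}\,\ell_{m+1}. \]
Since $\ell_{m+1}\leq\ell_m+1\leq\ell_m+\ell_{m+2}$, we get $\ell_{m+2}-\ell_m\leq6\sqrt{J_m}$. As $\ell_0=1$ and $\ell_1=2$, it follows that $L_m(x)\leq2+6\sum_{k<m}\sqrt{J_k}$. We conclude with Hardy's inequality
\[ \sum_{m\geq1}\Big(\frac1m\sum_{k<m}\sqrt{J_k}\Big)^2\leq4\sum_{k\geq0}J_k.\qedhere \]
\end{proof}

Now let $(G,\rho)$ be an infinite rooted graph. For an integer $R\geq2$ set
\begin{equation}\label{scale}
v=\log\#B_G(\rho,R),\qquad n=\Big\lfloor\frac{R^2}{80v}\Big\rfloor,\qquad T=\inf\{k\geq0:\dd(\rho,X_k)\geq R/2\},
\end{equation}
and
\[ S_n(x)=\sum_{m=1}^n\Big(\delta_m(x)+\frac{L_m(x)^2}{m^2}\Big). \]
Note that $v\geq1$ and $2n\leq R^2\leq e^{2v}$.

\begin{proposition}\label{budget}
If $n\geq1$, then $\Pw_\rho(T\leq n)\leq R^{-6}$ and
\[ \frac1n\,\Ew_\rho\Big[\sum_{k<n\wedge T}S_n(X_k)\Big]\leq606\,v. \]
\end{proposition}

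\begin{proof}
\textit{Displacement.} Primes refer to the walk on the finite graph $G'=B_G(\rho,R)$. Its degrees are at most $e^v$, and its distances are at least those of $G$. The Varopoulos--Carne estimate \cite[Theorem 13.4]{LP} reads
\[ \Pw'_x(X_k=y)\leq2\sqrt{\deg'(y)/\deg'(x)}\;e^{-\dd'(x,y)^2/(2k)}. \]
Summing over $y$ and $k$, we get for every $x\in G'$
\[ \Pw'_x\Big(\max_{k\leq n}\dd(x,X_k)\geq R/2\Big)\leq2n\,e^{3v/2}e^{-R^2/(8n)}\leq e^{-6v}\leq R^{-6}. \]
The walks on $G$ and $G'$ can be coupled to agree until they are at distance $R$ from $\rho$. Taking $x=\rho$ proves the first claim. If $\dd(\rho,x)<R/2$ and $m\leq n$, the same coupling gives $L_m(x)^2\leq L'_m(x)^2+m^2R^{-6}\leq L'_m(x)^2+1$. By Lemma \ref{nash},
\begin{equation}\label{displacement}
\sum_{m=1}^n\frac{L_m(x)^2}{m^2}\leq600\,v\qquad\mbox{whenever }\dd(\rho,x)<R/2.
\end{equation}

\noindent\textit{Information.} Fix $1\leq t\leq2n$ and let $Z=(t\wedge T,X_{t\wedge T})$ under $\Pw_\rho$. This is a function of $X_1,\ldots,X_t$ with at most $2ne^v$ possible values. By the chain rule,
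\[ 3v\geq H(Z)=\sum_{k<t}I(X_{k+1};Z\mid X_0,\ldots,X_k). \]
Condition on a trajectory $X_0,\ldots,X_k$ for which $k<t\wedge T$. Then $X_{k+1}$ is observed by time $t\wedge T$, so by the strong Markov property $X_{k+1}$ and $X_t$ are independent given $Z$. The information that $Z$ carries about $X_{k+1}$ is therefore at least that carried by $X_t$, which is $\delta_{t-k}(X_k)$. Thus
\[ \Ew_\rho\Big[\sum_{k<t\wedge T}\delta_{t-k}(X_k)\Big]\leq3v. \]
Summing over $t\leq2n$ gives $\Ew_\rho[\sum_{k<n\wedge T}\sum_{m=1}^n\delta_m(X_k)]\leq6nv$. Together with \eqref{displacement}, this proves the proposition.
\end{proof}

\subsection{The cost of a harmonic function}

Fix a gauge $M$, write $\Phi=\Phi_M$, and let
\[ \lambda(x)=\liminf_{m\to\infty}\sqrt{\delta_m(x)}\;M(L_m(x))\in[0,\infty]. \]

\begin{lemma}\label{witness}
If $(G,\rho)$ has a non constant harmonic function of mean square growth $O(M)$, then $\lambda(x)>0$ for some vertex $x$. If the growth is $o(M)$, then $\lambda(x)=\infty$ for some $x$.
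\end{lemma}

\begin{proof}
Let $f$ be such a function, and choose $x$ with $b:=\Ew_x|f(X_1)-f(x)|>0$. Following \cite{BDKY}, apply \eqref{hellinger} to the law of $(X_1,X_m)$, the product of its marginals, and $g(y,z)=\operatorname{sgn}(f(y)-f(x))f(z)$. Since $f$ is harmonic the two integrals of $g$ differ by $b$, and so
\begin{equation}\label{gradient}
b^2\leq4\,\delta_m(x)\,\Ew_x[f(X_m)^2].
\end{equation}
It remains to move the growth assumption from $\rho$ to $x$. Let $s=\dd(\rho,x)$ and let $\kappa>0$ be the smaller of $\Pw_\rho(X_s=x)$ and $\Pw_x(X_s=\rho)$. The Markov property gives
\begin{align*}
\kappa\,\Ew_x[f(X_m)^2]&\leq\Ew_\rho[f(X_{m+s})^2],\\
\kappa\,L_{m+s}(\rho)^2&\leq\Ew_x[\dd(\rho,X_{m+2s})^2]\leq(L_m(x)+3s)^2.
\end{align*}
The second line implies $M(L_{m+s}(\rho))=O(M(L_m(x)))$. By the first, $\Ew_x[f(X_m)^2]^{1/2}$ is then $O(M(L_m(x)))$, respectively $o(M(L_m(x)))$. Now use \eqref{gradient}.
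\end{proof}

For $a>0$ and an integer $m_0\geq1$, let $A(a,m_0)$ be the set of rooted graphs $(G,x)$ such that
\[ \sqrt{\delta_m(x)}\;M(L_m(x))\geq a\qquad\mbox{for all }m\geq m_0. \]
It is a Borel set, because $\delta_m(x)$ and $L_m(x)$ depend only on $B_G(x,m)$. At such a vertex, information and displacement cannot both be small.

\begin{lemma}\label{cost}
There is a constant $K=K(a,m_0,M)$ such that, in the notation \eqref{scale}, if $n\geq m_0$ and $(G,x)\in A(a,m_0)$ then
\[ S_n(x)\geq a\,\Phi(R)-80v-K. \]
\end{lemma}

\begin{proof}
Let $t\mapsto r(t)$ be the inverse of the increasing bijection $r\mapsto rM(r)/a$ of $[0,\infty)$. For $m\geq m_0$ we have
\[ \delta_m(x)+\frac{L_m(x)^2}{m^2}\geq\frac{a^2}{M(r(m))^2}. \]
Indeed the first term alone is this large if $L_m(x)\leq r(m)$, and the second one is otherwise. Put $r_*=r(n+1)$. The substitution $t=rM(r)/a$, for which $\mathrm dt\geq M(r)\,\mathrm dr/a$, gives
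\[ S_n(x)\geq\int_{m_0}^{n+1}\frac{a^2\,\mathrm dt}{M(r(t))^2}\geq a\,\Phi(r_*)-a\,\Phi(r(m_0)). \]
This suffices if $r_*\geq R$. If $r_*<R$, we add that
\[ a\big(\Phi(R)-\Phi(r_*)\big)\leq\frac{aR}{M(r_*)}=\frac{R\,r_*}{n+1}\leq\frac{R^2}{n+1}\leq80v.\qedhere \]
\end{proof}

\subsection{Using stationarity}\label{stationarity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be a Borel set of rooted graphs. The sequence $((G,X_k))_{k\geq0}$ is stationary under $\mathbb P$. By Birkhoff's theorem it almost surely visits $A$ with asymptotic frequency $\phi_A=\mathbb P((G,X_0)\in A\mid\mathcal I)$, where $\mathcal I$ is the invariant $\sigma$-algebra. By bounded convergence, for almost every $(G,\rho)$,
\[ \frac1n\sum_{k<n}\Pw_\rho\big((G,X_k)\in A\big)\underset{n\to\infty}{\longrightarrow}\pi(A):=\Ew_\rho[\phi_A]. \]
For every $k$ we have $\mathbb P((G,X_k)\in A,\ \phi_A=0)=\mathbb E[\phi_A\one_{\phi_A=0}]=0$. The walk reaches each vertex with positive probability, so almost surely
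\begin{equation}\label{positive}
(G,x)\in A\mbox{ for some vertex }x\quad\Longrightarrow\quad\pi(A)>0.
\end{equation}

We claim that for each $a>0$ and $m_0\geq1$, almost surely on the event that $G$ is infinite,
\begin{equation}\label{claim}
686\,\gamma\geq a\,\pi(A(a,m_0)).
\end{equation}
We may assume $\gamma<\infty$. Let $R\to\infty$ along a sequence for which $v/\Phi(R)\to\gamma$. Since $\Phi(R)\leq R/M(0)$, we have $v=O(R)$ and hence $n\to\infty$. Set
\[ \pi_R=\frac1n\,\Ew_\rho\big[\#\{k<n\wedge T:(G,X_k)\in A(a,m_0)\}\big]\leq1. \]
The first part of Proposition \ref{budget} shows that $\pi_R\to\pi(A(a,m_0))$. Its second part and Lemma \ref{cost} give $\pi_R\,(a\Phi(R)-80v-K)\leq606\,v$. Dividing by $\Phi(R)$ and passing to the limit proves \eqref{claim}.

As $m_0\to\infty$, the sets $A(a,m_0)$ increase to a set that contains $\{\lambda>a\}$. By conditional monotone convergence, almost surely on the event that $G$ is infinite,
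\[ 686\,\gamma\geq a\,\pi(\lambda>a)\geq a\,\pi(\lambda=\infty)\qquad\mbox{for all rational }a>0. \]
Suppose $G$ has a non constant harmonic function of mean square growth $O(M)$. Lemma \ref{witness} and \eqref{positive} give $\pi(\lambda>a)>0$ for some rational $a>0$, so $\gamma>0$. If the growth is $o(M)$, they give $\pi(\lambda=\infty)>0$, so $\gamma=\infty$.
\end{proof}

\begin{rek}
Simplicity of the graph served only to bound the degrees of a finite graph by its number of vertices. The proof applies to graphs with loops and multiple edges if $\#B_G(\rho,R)$ is replaced by the sum of the degrees in the ball.
\end{rek}

\section{Optimality}

In this section we prove Theorem \ref{sharp}. If $M$ is bounded, the $3$-regular tree is an example. We assume from now on that $M$ is unbounded, hence strictly increasing, and we normalize it so that $M(1)=1$. The letters $c,C$ denote positive constants depending at most on $M$.

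The idea is to build a graph that behaves at the $j$-th scale like a lattice of dimension $D_j$ and mesh $2^j$. In time $4^jD_j$ each coordinate moves by about $2^j$, while the distance, which adds up the coordinates, reaches $2^jD_j$. We choose $D_j$ so that $M(2^jD_j)$ is of order $2^j$, and a single coordinate is then the required harmonic function.

\subsection{The example}

\paragraph{Parameters.} Let $\mathcal H$ consist of the graph with a single edge and of the tori $(\Z/k\Z)^3$, $k\geq3$. These graphs have degree at most $6$. Their numbers of edges $1,81,192,\ldots$ have successive ratios at most $81$. Their effective resistances are bounded by an absolute constant: on the torus, Fourier expansion bounds the resistance between two vertices by $Ck^{-1}\sum|\xi|^{-2}\leq C$, where the sum is over the non zero integer points of $(-k/2,k/2]^3$.

Define $r_j$ by $M(r_j)=2^j$. Then $r_0=1$, and $r_{j+1}\geq2r_j$ by concavity. Put $D_0=1$. Given $D_j\leq r_j/2^j$, let $H_j$ be the largest graph of $\mathcal H$ whose number of edges $d_j$ satisfies $d_jD_j\leq r_{j+1}/2^{j+1}$, and put $D_{j+1}=d_jD_j$. Then
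\begin{equation}\label{Dj}
r_j/81\leq2^jD_j\leq r_j\qquad\mbox{for all }j\geq0.
\end{equation}
We have $\Phi(r_0)\geq D_0$, and $\Phi(r_j)-\Phi(r_{j-1})\geq r_j/2^{j+1}\geq D_j/2$ for $j\geq1$. Since also $\Phi(R)\geq R/M(R)$, we obtain
\begin{equation}\label{PhiD}
\frac R{2^J}+\sum_{j\leq J}D_j\leq4\,\Phi(R)\qquad\mbox{for }r_J\leq R<r_{J+1}.
\end{equation}
Finally let $U_j=2^j+2^{j+1}\Z$ for $j\geq0$. These sets are disjoint.

\paragraph{States.} Fix $N\geq1$. Consider the rooted tree of height $N$ in which a node $u$ of depth $j<N$ has one child $ue$ for each edge $e$ of $H_j$. It has $D_j$ nodes of depth $j$. A \emph{half-edge} is an edge together with one of its endpoints. We denote by $\bar p$ the other half of the edge containing $p$.

Assign an integer $z_\ell$ to each leaf $\ell$, and a half-edge $p_u$ of $H_j$ to each node $u$ of depth $j<N$. If $e$ is the edge containing $p_u$, we say that $u$ \emph{points to} its child $ue$. Following the pointers from any node $u$ leads to a leaf, and we write $z_u$ for the integer at that leaf. The assignment is called a \emph{state} if
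\begin{equation}\label{state}
z_w\in U_j\quad\mbox{whenever $w$ has depth $j+1$ and its parent does not point to it.}
\end{equation}
This puts at most one condition on each leaf, so states exist. The nodes met by following the pointers from the root, including the root and the final leaf, are called \emph{active}. They all have the same value $z_u$, which we denote by $z$.

\paragraph{Moves.} We define a graph $G_N$ on the set of states by two kinds of moves.
\begin{itemize}
\item The \emph{shift} $\sigma$ adds $1$ to the active leaf. For every $j<N$ such that the new value is divisible by $2^{j+1}$, it also replaces $p_u$ by $\bar p_u$ at the active node $u$ of depth $j$.
\item If $z\in U_j$ with $j<N$, a \emph{switch} replaces $p_u$, at the active node $u$ of depth $j$, by another half-edge with the same endpoint in $H_j$.
\end{itemize}
Neither move changes $z_w$ at an inactive node $w$, because the pointers from $w$ never lead to an active node. A shift changes no pointer, so it preserves \eqref{state} and is a bijection of the set of states. A switch creates one new condition in \eqref{state}, at the child it abandons, and this condition holds because $z\in U_j$. After the switch the new value of $z$ is again in $U_j$, by \eqref{state}. Thus switches partition the states into cliques of size at most $6$.

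We join each state $x$ to $\sigma x$, to $\sigma^{-1}x$ and to its switches. The graph $G_N$ is simple, with degrees between $2$ and $7$. We do not need it to be connected, as we only use the component of a given state.

For a node $u$, let $\one_u$ be the indicator that $u$ is active, and let $F_u$ be the sum of $z_\ell$ over the leaves of the subtree of $u$. A switch leaves $F_u$ unchanged, and $F_u(\sigma^{\pm1}x)=F_u(x)\pm\one_u(x)$. Hence $F_u$ is harmonic. Exactly one node of each depth $j$ is active, so
\begin{equation}\label{distance}
\dd(x,y)\geq\sum_{u\text{ of depth }j}|F_u(x)-F_u(y)|.
\end{equation}

\subsection{Volume growth}

\begin{lemma}\label{growth}
For every state $x$ and $1\leq R<r_N$ we have $\log\#B_{G_N}(x,R)\leq C\,\Phi(R)$.
\end{lemma}

\begin{proof}
Let $r_J\leq R<r_{J+1}$. Call \emph{$j$-profile} of a state the list of its half-edges at depths less than $j$ and of the residues $z_u\bmod2^j$ at depth $j$. Given the $j$-profile, the $(j+1)$-profile is determined by specifying, for each $u$ of depth $j$, the half-edge $p_u$ and one more binary digit of $z_u$. Indeed the child to which $u$ points has value $z_u$, and the other children have residue $2^j$ modulo $2^{j+1}$. The logarithm of the number of $J$-profiles is therefore at most
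\[ \sum_{j<J}D_j\log(4d_j)\leq2\sum_{j\leq J}D_j. \]

We now count the endpoints, with a given $J$-profile, of paths of length at most $R$ from $x$. Such an endpoint is determined by its restrictions to the subtrees of the nodes $u$ of depth $J$. The restriction to the subtree of $u$ changes only when $u$ is active, and in only two ways. A shift or its inverse acts on it by $\sigma_u^{\pm1}$, where $\sigma_u$ is a fixed bijection that increases $z_u$ by $1$. A switch at depth at least $J$ can occur only when $z_u\in2^J\Z$, and it leaves $z_u$ in $2^J\Z$.

Cut the evolution of this restriction at the visits of $z_u$ to $2^J\Z$. Erase the excursions whose net effect is $\sigma_u^0$, and merge consecutive switches. What remains consists of
\begin{itemize}
\item a power of $\sigma_u$ that brings $z_u$ to the nearest multiple of $2^J$ above or below, followed by at most one switch;
\item $k_u\geq0$ blocks, each made of $\sigma_u^{\pm2^J}$ followed by at most one switch;
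\item a final power $\sigma_u^t$ with $|t|<2^J$.
\end{itemize}
If $z_u$ never visits $2^J\Z$, the net effect can still be written in this form with $k_u=0$. The profile leaves at most two choices for $t$. So given $k_u$ there are at most $24\cdot12^{k_u}$ possible final restrictions. Each block uses at least $2^J$ steps of the path, hence $\sum_uk_u\leq R/2^J$, and there are at most $2^{D_J+R/2^J}$ possible vectors $(k_u)$. Altogether,
\[ \log\#B_{G_N}(x,R)\leq C\Big(\frac R{2^J}+\sum_{j\leq J}D_j\Big), \]
and \eqref{PhiD} completes the proof.
\end{proof}

\subsection{The random walk}

The next lemma shows that the walk shares its time evenly between the nodes of a given depth, whatever its starting point.

\begin{lemma}\label{corrector}
For every node $u$ of depth $j\leq N$ there is a function $\chi_u$ on $G_N$ with
\[ \Delta\chi_u=\one_u-\frac1{D_j}\qquad\mbox{and}\qquad\|\chi_u\|_\infty\leq C4^j. \]
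\end{lemma}

\begin{proof}
For $j<N$, let $K_j$ be the following graph on the pairs $(p,t)$, where $p$ is a half-edge of $H_j$ and $t\in\Z/2^{j+1}\Z$. Join $(p,t)$ to $(p,t+1)$ if $t\neq-1$, and join $(p,-1)$ to $(\bar p,0)$. Each edge $e$ of $H_j$ gives in this way a cycle $\mathcal C_e$ of length $2^{j+2}$. Join also $(p,2^j)$ to $(p',2^j)$ when $p\neq p'$ have the same endpoint.

The graph $K_j$ contains a copy of $H_j$ in which vertices are replaced by cliques of size at most $6$ and edges by paths of length $2^{j+1}$. Every vertex of $K_j$ is within distance $2^j$ of one of these cliques. Routing unit flows of $H_j$ along this copy shows that all effective resistances in $K_j$ are at most $C2^j$. Now $\one_{\mathcal C_e}-1/d_j$ is $2^{j+2}$ times the average of $\one_{\{y\}}-\one_{\{y'\}}$ over $y\in\mathcal C_e$ and $y'\in K_j$. A solution of $\Delta g=\one_{\{y\}}-\one_{\{y'\}}$ has oscillation equal to the resistance between $y$ and $y'$. Hence there is a function $g_e$ on $K_j$ with
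\[ \Delta g_e=\one_{\mathcal C_e}-\frac1{d_j},\qquad\|g_e\|_\infty\leq C4^j. \]

For $u$ of depth $j$, consider the map $Y_u=(p_u,z_u\bmod2^{j+1})$ from $G_N$ to $K_j$. If $u$ is inactive, no move changes $Y_u$. Suppose $u$ is active. Then $\sigma$ and $\sigma^{-1}$ send $Y_u$ to its two neighbors on its cycle, and the switches at $u$ send it to each of its neighbors in its clique, if any. A switch at a smaller depth changes neither $p_u$ nor $z_u$. A switch at a depth $i>j$ keeps $p_u$ and moves $z_u$ within $U_i\subset2^{j+1}\Z$, so it does not change $Y_u$ either. Therefore
\[ \Delta(g_e\circ Y_u)=\one_u\cdot(\Delta g_e)\circ Y_u=\one_{ue}-\frac{\one_u}{d_j}. \]
Take $\chi_u=0$ for the root, and define inductively $\chi_{ue}=g_e\circ Y_u+\chi_u/d_j$. These functions have the required Laplacians, and the bound follows by summing a geometric series.
\end{proof}

\begin{lemma}\label{coordinate}
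For every integer $q\geq1$ there is a constant $C_q$, independent of $N$, such that for every state $x$, every leaf $\ell$ and every $n<4^N$,
\[ \Ew_x\big[|F_\ell(X_n)-F_\ell(x)|^{2q}\big]^{1/(2q)}\leq C_q\,M(L_n(x)). \]
\end{lemma}

\begin{proof}
For $u$ of depth $j$, the martingale $W_u(n)=F_u(X_n)-F_u(X_0)$ has increments bounded by $1$. Its predictable quadratic variation is
\[ \Lambda_u(n)=\sum_{k<n}\frac{2\,\one_u(X_k)}{\deg(X_k)}. \]
We have $\Ew_x[\chi_u(X_n)]-\chi_u(x)=\Ew_x[\sum_{k<n}\Delta\chi_u(X_k)/\deg(X_k)]$. As the degrees lie between $2$ and $7$, Lemma \ref{corrector} provides $C_0\geq1$ such that for all $x$ and $n$,
\begin{equation}\label{share}
\frac{2n}{7D_j}-C_04^j\leq\Ew_x[\Lambda_u(n)]\leq\frac n{D_j}+C_04^j.
\end{equation}
The Markov property gives $\Ew_x[\Lambda_u(n)^q]\leq q!\,(\sup_y\Ew_y[\Lambda_u(n)])^q$. By Burkholder's inequality \cite[Theorem 21.1]{Bur}, a martingale $W$ started at $0$, with increments bounded by $1$ and predictable quadratic variation $\Lambda$, satisfies $\Ew[W(n)^{2q}]\leq C_q(\Ew[\Lambda(n)^q]+1)$. If $w$ is $u$ or a descendant of $u$, then $\Lambda_w\leq\Lambda_u$, and so
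\begin{equation}\label{upper}
\Ew_x[W_w(n)^{2q}]\leq C_q\Big(\frac n{D_j}+4^j\Big)^q.
\end{equation}

Put $t_j=7C_04^jD_j$. For $n<t_0$ the lemma is clear, since $|W_\ell(n)|\leq t_0$ and $M\geq M(0)$. Otherwise $t_j\leq n<t_{j+1}$ for some $j<N$.

\noindent\textit{Lower bound on the displacement.} For $u$ of depth $j$, \eqref{share} and \eqref{upper} give $\Ew_x[W_u(n)^2]\geq n/(7D_j)$ and $\Ew_x[W_u(n)^4]\leq C(n/D_j)^2$. By H\"older's inequality,
\[ \Ew_x|W_u(n)|\geq\frac{\Ew_x[W_u(n)^2]^{3/2}}{\Ew_x[W_u(n)^4]^{1/2}}\geq c\sqrt{n/D_j}\geq c\,2^j. \]
Summing over $u$ and using \eqref{distance} and \eqref{Dj}, we find $L_n(x)\geq c\,r_j$. By concavity $M(L_n(x))\geq c\,2^j$.

\noindent\textit{Upper bound on the coordinate.} Apply \eqref{upper} with $w=\ell$ and with its ancestor of depth $j+1$ in place of $u$. Since $n<t_{j+1}$, we get $\Ew_x[W_\ell(n)^{2q}]\leq C_q4^{jq}$. The two bounds prove the lemma.
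\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The group $(2^N\Z)^{D_N}$ acts on $G_N$ by adding integers to the leaves. This action is free, preserves the edges and has finitely many orbits. Choose an orbit of oriented edges uniformly at random, let $\rho_N$ be the origin of an edge in it, and keep the component of $\rho_N$. Given the orbit of $\rho_N$, the chosen edge is a step of simple random walk. Reversing edges permutes the orbits, so this random rooted graph is reversible, hence stationary.

The degrees are at most $7$, so a subsequence converges in distribution for the local topology. The limit $(G,\rho)$ is again reversible and stationary. Almost surely, each ball $B_G(\rho,R)$ is isomorphic as a rooted graph to a ball $B_{G_N}(x,R)$, for arbitrarily large $N$. The volume bound thus follows from Lemma \ref{growth}.

For each $R\geq1$ choose such an isomorphism with $4^N>R$, and use it to transport $F_\ell-F_\ell(x)$, where $\ell$ is the active leaf of $x$. We obtain a $1$-Lipschitz function $f_R$ on $B_G(\rho,R)$ that is harmonic at the vertices within distance $R-1$ of $\rho$, vanishes at $\rho$, and equals $1$ at a neighbor of $\rho$. The ball determines the law of the walk up to time $R$. By Lemma \ref{coordinate},
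\begin{equation}\label{final}
\Ew_\rho\big[|f_R(X_n)|^{2q}\big]^{1/(2q)}\leq C_q\,M(L_n(\rho))\qquad\mbox{for }n\leq R\mbox{ and }q\geq1.
\end{equation}
A subsequence of $(f_R)$ converges pointwise. Its limit $f$ is harmonic and non constant, and it satisfies \eqref{final} for every $n$. The case $q=1$ is the theorem.
\end{proof}

\begin{rek}\label{moments}
By \eqref{final}, the same $f$ satisfies $\Ew_\rho[|f(X_n)|^p]^{1/p}=O(M(L_n(\rho)))$ for every finite $p$. Hence Corollary \ref{criterion} remains true if the $L^2$ norm of $f(X_n)$ in Definition \ref{def:growth} is replaced by its $L^p$ norm, for any $2\leq p<\infty$.
\end{rek}

\section{Applications}

The two extreme gauges $M=1$ and $M(r)=1+r$ give almost sure versions of the theorems of \cite{BC} and \cite{GLP}.

\begin{corollary}\label{extreme}
Let $(G,\rho)$ be a stationary random graph. Almost surely, if $\liminf R^{-1}\log\#B_G(\rho,R)=0$ then every bounded harmonic function is constant, and if $\liminf\log\#B_G(\rho,R)/\log R<\infty$ then every sublinear harmonic function is constant.
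\end{corollary}

For example, it was noted in \cite[Section 5.1]{BC} that applying the theorem of that paper to the uniform infinite planar triangulation would require an annealed form of Angel's volume estimates \cite{Angel}. Corollary \ref{extreme} needs only almost sure estimates.

Inequality \eqref{displacement} also has a consequence for deterministic graphs. For stationary graphs of annealed polynomial growth, diffusivity along a sequence of times was proved in \cite{GLP}.

\begin{corollary}
If an infinite rooted graph satisfies $\liminf\log\#B_G(\rho,R)/\log R<\infty$, then $\liminf L_m(\rho)^2/m<\infty$.
\end{corollary}

\begin{proof}
Along a sequence of radii we have $v=O(\log R)$, so $n\to\infty$ and $v=O(\log n)$ in \eqref{scale}. If $L_m(\rho)^2/m$ tended to infinity, the sum in \eqref{displacement} at $x=\rho$ could not be $O(\log n)$ along this sequence.
\end{proof}

\paragraph{Questions}\ \\

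\noindent$\bullet$ The function constructed in Section 4 grows linearly along an exceptional line, the orbit of the root under the shift. For $0<\alpha<1$, is there a stationary random graph with $\log\#B_G(\rho,R)=O(R^\alpha)$ and a non constant harmonic function such that $|f(x)|=O(\dd(\rho,x)^{1-\alpha})$ over all vertices? By Theorem \ref{main} no smaller exponent is possible.
\bigskip

\noindent$\bullet$ For which gauges can the graph of Theorem \ref{sharp} be taken to be a Cayley graph?

\end{document}
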